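\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{times}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\tp}{{\rm tp}}
\DeclareMathOperator{\Aut}{Aut}
\def\abar{\bar a}
\def\bbar{\bar b}
\def\cbar{\bar c}
\def\dbar{\bar d}
\def\ebar{\bar e}
\def\fbar{\bar f}
\def\gbar{\bar g}
\def\mbar{\bar m}
\def\xbar{\bar x}
\def\ybar{\bar y}
\def\phi{\varphi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Forking in monadically NIP theories, from the definition}
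\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Laskowski's decomposition of non-forking types in a monadically NIP theory into a definable part and a finitely satisfied part, and of the triviality of forking over arbitrary sets, due to Laskowski and to Chernikov. The proof uses only Ramsey's theorem and textbook facts about forking. A single coding argument shows that when one variable is added to a non-forking global type, either the result is again non-forking, or the old variables are generic over the new one. The same dichotomy for finitely satisfied types and for definable types follows by compactness, and the theorems follow from these three dichotomies.
\end{abstract}

\section{Introduction}

A complete theory $T$ is {\em monadically NIP} if no expansion of a model of $T$ by unary predicates has the independence property. Baldwin and Shelah \cite{BS} showed that forking is trivial in the stable theories of this kind, and Shelah \cite{Sh} found an analogue for finite satisfiability that holds without stability. His {\em f.s.\ dichotomy} is at the center of the structure theory of Braunfeld and Laskowski \cite{BL1,BL2}. Recently, Laskowski \cite{La} described forking itself. We write $\abar\ind^f_B C$ when $\tp(\abar/BC)$ does not fork over $B$. The following are Theorems~1.1 and 1.2 of \cite{La}. The second was found independently by Chernikov \cite{Ch}.

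\begin{Theorem}[$T$ monadically NIP]\label{models}
Let $M\subseteq C$ be small, with $M$ a model, and let $\abar=(a_1,\dots,a_n)$. Let $F^*$ be the set of $i$ for which $\tp(a_i/C)$ is finitely satisfied in $M$, and let $D=[n]\setminus F^*$. These conditions are equivalent:
\begin{enumerate}
\item $\abar\ind^f_M C$;
\item $a_i\ind^f_M C$ for all $i$;
\item $\tp(\abar_D/C)$ is $M$-definable and $\tp(\abar_{F^*}/C\abar_D)$ is finitely satisfied in $M$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[$T$ monadically NIP]\label{sets}
Let $B,C$ be small sets, $\abar=(a_1,\dots,a_n)$ a tuple, and $a,b,c$ singletons.
\begin{enumerate}
\item $\abar\ind^f_B C$ if and only if $a_i\ind^f_B C$ for all $i$.
\item If $\abar\ind^f_B C$, then $\abar c\ind^f_B C$ or $\abar\ind^f_B Cc$.
\item If $\tp(a/Bb)$ and $\tp(b/Bc)$ both fork over $B$, then so does $\tp(a/Bc)$.
\end{enumerate}
\end{Theorem}

We reprove both, together with the decomposition of global invariant types from \cite{La} (Theorem~\ref{global} below).

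The proofs in \cite{La} use the f.s.\ dichotomy, dp-minimality and endless indiscernible triviality, all supplied by \cite{BL1,BL2}. They also use Simon's classification of invariant 1-types in dp-minimal theories \cite{Si} and, for global types, the theory of distal types. Chernikov's paper also builds on \cite{BL1,BL2}. We assume none of these results. The hypothesis on unary predicates is used just once, in Lemma~\ref{grid}.

In Section~\ref{sec:global} we add one variable to a global invariant type $p$, and call the resulting type {\em tied} if the old variables are not generic over the new one. We show that a tied extension of a non-forking type is non-forking. It follows that a tied type is implied by $p$ together with a small part of itself. This observation is what shortens the rest of the argument, since it lets finite satisfiability and definability pass from $p$ to its tied extensions by compactness.

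Next, in Section~\ref{sec:sets}, we read off one dichotomy that holds for non-forking, finite satisfiability and definability alike. This gives Theorem~\ref{sets}, and it reproves the f.s.\ dichotomy. In Section~\ref{sec:models} we deduce Theorem~\ref{models} and the global decomposition. Finally, Section~\ref{sec:app} records the density of definable types.

Several ingredients are borrowed. The array in Lemma~\ref{grid} is a form of the pre-coding configurations of \cite{BL1}, which go back to \cite{Sh}, so that lemma is essentially known. Proposition~\ref{forking} plays a sequence witnessing dividing against a sequence of realizations of an invariant type. So does the proof of Theorem~3.6 of \cite{Ch}, the closest earlier argument, and Proposition~5.3 of \cite{La} is similar. For Theorem~\ref{sets} alone, the saving is that we code directly, with no need for mutually indiscernible sequences or for the structure theory. The choice of $C$ in Proposition~\ref{inherit}(1) and the use of coheirs in Lemma~\ref{onetype} are adapted from Theorem~2.8 and Lemma~2.3 of \cite{Si}, respectively. The two inductions in Corollary~\ref{trivial} appear in \cite{BL1} and \cite{La}.

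\section{Preliminary remarks on forking}

We work in a monster model $\C$ of $T$. The letters $B,C$ denote small sets and $M,N$ denote small elementary substructures. Tuples are finite, $c$ is a singleton and $z$ is a single variable. For a global type $p$, we write $p|C$ for its restriction to $C$. A set $C\supseteq M$ is {\em full for $M$} if it realizes every type over $M$ in finitely many variables.

Alongside $\ind^f_B$ we use two other relations:
\begin{itemize}
\item $\abar\ind^u_M C$ means that $\tp(\abar/MC)$ is finitely satisfied in $M$;
\item $\abar\ind^d_M C$ means that $\tp(\abar/MC)$ is $M$-definable.
\end{itemize}
We call the subscript the {\em base}. The following facts are standard; see Chapters~2 and 5 of \cite{Guide}.

\begin{Fact}[$T$ any complete theory]\label{basic}
Let $\ind$ be one of $\ind^f_B$, $\ind^u_M$, $\ind^d_M$.
\begin{enumerate}
\item The relation $\ind$ is preserved by automorphisms fixing the base and by shrinking either side. It is left transitive: if $\bbar\ind C$ and $\abar\ind C\bbar$, then $\abar\bbar\ind C$.
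\item A type over a small set containing the base has the property defining $\ind$ if and only if some global extension does. A global type has this property if and only if all of its restrictions to such sets do.
\item Every type over $M$, even in infinitely many variables, has a global extension that is finitely satisfied in $M$. It has at most one $M$-definable global extension. Global types of either kind are $M$-invariant.
\item Two $M$-invariant global types that agree on a set full for $M$ are equal.
\item A global type that forks over $B$ contains a formula that divides over $B$. A formula that implies a dividing formula also divides.
\item The terms of an infinite $B$-indiscernible sequence all have the same type over some model containing $B$.
\end{enumerate}
\end{Fact}

We need just one fact about NIP theories, which is Proposition~2.1 of \cite{HP}.

\begin{Fact}[$T$ NIP]\label{nip}
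A global type does not fork over $B$ if and only if it is $M$-invariant for every $M\supseteq B$. In particular, it does not fork over a model $M$ if and only if it is $M$-invariant.
\end{Fact}

\section{Adding a variable to a global invariant type}\label{sec:global}

\centerline{\bf From now on, $T$ is monadically NIP.}
\medskip

We begin with the configuration that monadic NIP forbids.

\begin{Lemma}\label{grid}
There do not exist a formula $\rho(\xbar,z,\ybar)$, tuples $\abar_j,\bbar_i$ and singletons $c_{ij}$ $(i,j<\omega)$ such that, for all $i$ and $j$,
\[
\rho(\abar_j,c_{ij},\bbar_i),\qquad
\neg\rho(\abar_k,c_{ij},\bbar_i)\ \text{ for all }k>j,\qquad
\neg\rho(\abar_j,c_{ij},\bbar_l)\ \text{ for all }l>i.
\]
\end{Lemma}

\begin{proof}
Suppose they exist. By Ramsey's theorem, after passing to an infinite subset of $\omega$ and renumbering, the truth value of $\rho(\abar_k,c_{ij},\bbar_l)$ depends only on the order type of $(i,j,k,l)$. Put
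\[
\rho_{kl}(z):=\rho(\abar_k,z,\bbar_l)\wedge\neg\rho(\abar_{k+1},z,\bbar_l)\wedge\neg\rho(\abar_k,z,\bbar_{l+1}).
\]
Fix $n$. Let $i,l$ range over the even numbers below $2n$, and let $j,k$ range over the other even numbers. Then
\[
\rho_{kl}(c_{ij})\quad\Longleftrightarrow\quad k=j\ \text{ and }\ l=i.
\]
Right to left is the hypothesis. If $k\neq j$, then replacing $k$ by $k+1$ does not change the order type of $(i,j,k,l)$, so one of the first two conjuncts fails. In the same way, if $l\neq i$, then the first or the third conjunct fails.

Now choose sets $S_j$ of even numbers below $2n$ so that every such set occurs, and interpret a new predicate $U$ as $\{c_{ij}:i\in S_j\}$. Then $\exists z\,(U(z)\wedge\rho_{kl}(z))$ holds exactly when $l\in S_k$. These are instances, at $(\abar_k\abar_{k+1};\bbar_l\bbar_{l+1})$, of one formula that does not depend on $n$, and they shatter a set of size $n$. By compactness, this formula has the independence property in some expansion of a model of $T$ by $U$, a contradiction.
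\end{proof}

\begin{Definition}
Let $P(\xbar,z)$ be a global type whose restriction $p(\xbar)$ to the variables $\xbar$ is $M$-invariant. A formula $\phi(\xbar,z,\ebar)\in P$ is a {\em tie} of $P$ if $\phi(\xbar,c,\ebar)\notin p$, where $(\abar,c)$ realizes $P|M\ebar$. We say that $P$ is a {\em tied extension of $p$} if it has a tie.
\end{Definition}

Because $p$ is $M$-invariant, the choice of $(\abar,c)$ does not matter. Nor does the choice of $M$ among the models over which $p$ is invariant, as we can realize $P$ over two of them at once. The following are immediate.
\begin{itemize}
\item Whether $\phi(\xbar,z,\ebar)$ is a tie depends only on $p$ and $P|M\ebar$.
\item The conjunction of a tie with any formula of $P$ is a tie.
\item Any $\tau\in\Aut(\C/M)$ carries ties of $P$ to ties of $\tau(P)$, which also extends $p$.
\item If $P$ has no tie and $(\abar,c)$ realizes $P|M$, then $\abar$ realizes $p|Mc$.
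\end{itemize}

\begin{Proposition}\label{forking}
If $p$ does not fork over $B$, then no tied extension $P$ of $p$ forks over $B$.
\end{Proposition}

\begin{proof}
Suppose $P$ forks over $B$. Conjoining a tie with a dividing formula from $P$ gives a tie $\rho(\xbar,z,\bbar_0)$ that divides over $B$. Let $(\bbar_i:i<\omega)$ be a $B$-indiscernible sequence witnessing this. Choose $M\supseteq B$ over which all the $\bbar_i$ have the same type. By Fact~\ref{nip}, $p$ is $M$-invariant. Thus, conjugating $P$ over $M$, we get for each $i$ an extension $P_i$ of $p$ having $\rho(\xbar,z,\bbar_i)$ as a tie.

Any infinitely many of the formulas $\rho(\xbar,z,\bbar_l)$ are inconsistent, so each $P_i$ contains only finitely many of them. Passing to a subsequence, we may assume that $\rho(\xbar,z,\bbar_l)\notin P_i$ whenever $l>i$.

Let $C$ consist of $M$ and all the $\bbar_i$. By recursion on $j<\omega$, let $\abar_j$ realize $p$ over $C$ and all previously chosen elements, and then, for every $i$, choose $c_{ij}$ so that $(\abar_j,c_{ij})$ realizes $P_i|C$. Then $\rho(\abar_j,c_{ij},\bbar_l)$ holds for $l=i$ and fails for $l>i$. By the definition of a tie, $\rho(\xbar,c_{ij},\bbar_i)\notin p$, so $\rho(\abar_k,c_{ij},\bbar_i)$ fails for $k>j$. This contradicts Lemma~\ref{grid}.
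\end{proof}

The reader who wants only Theorem~\ref{sets} can now go to Section~\ref{sec:sets}. For the other results we apply Proposition~\ref{forking} to all tied extensions of $p$ at once.

\begin{Lemma}\label{isolate}
Let $P$ be a tied extension of an $M$-invariant type $p$, and let $C$ be full for $M$. Then $p\cup P|C\vdash P$. Hence, for every $\psi(\xbar,z,\bbar)\in P$ there is $\sigma(\xbar,z,\dbar)\in P|C$ such that
\begin{equation}\label{star}
\forall z\,\bigl(\sigma(\xbar,z,\dbar)\to\psi(\xbar,z,\bbar)\bigr)\ \in\ p. \tag{$*$}
\end{equation}
\end{Lemma}

\begin{proof}
By Proposition~\ref{forking} and Fact~\ref{nip}, every tied extension of $p$ is $M$-invariant. In particular $P$ is, so by conjugating over $M$ we find a tie of $P$ with parameters in $C$. It is also a tie of any global type $P'\supseteq p\cup P|C$. Thus $P'$ is $M$-invariant too, and $P'=P$ by Fact~\ref{basic}(4). The last sentence follows by compactness.
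\end{proof}

\begin{Proposition}\label{inherit}
Let $P$ be a tied extension of $p$.
\begin{enumerate}
\item If $p$ is finitely satisfied in $M$, then so is $P$.
\item If $p$ is $M$-definable, then so is $P$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $\psi(\xbar,z,\bbar)\in P$. By Fact~\ref{basic}(3), any full set has a conjugate $C$ over $M$ such that $\tp(C/M\bbar)$ is finitely satisfied in $M$. Take $\sigma(\xbar,z,\dbar)$ as in Lemma~\ref{isolate} for this $C$. Then $p$ contains
\[
\exists z\,\sigma(\xbar,z,\dbar)\ \wedge\ \forall z\,\bigl(\sigma(\xbar,z,\dbar)\to\psi(\xbar,z,\bbar)\bigr),
\]
so some $\mbar$ from $M$ satisfies this formula. By the choice of $C$, this remains true after replacing $\dbar$ by some $\mbar'$ from $M$. As $M$ is a model, $\sigma(\mbar,m,\mbar')$ holds for some $m\in M$, and therefore $\psi(\mbar,m,\bbar)$ holds.

(2) Fix a formula $\psi(\xbar,z,\ybar)$ and a set $C$ full for $M$. Let $X=\{\bbar:\psi(\xbar,z,\bbar)\in P\}$. Since $p$ is $M$-definable, for each $\sigma(\xbar,z,\dbar)\in P|C$ the tuples $\bbar$ satisfying \eqref{star} form a $C$-definable subset of $X$. By Lemma~\ref{isolate}, $X$ is the union of these sets. Applying this to $\neg\psi$, the complement of $X$ is also a union of $C$-definable sets, so $X$ is definable by compactness. Since $P$ is $M$-invariant by Proposition~\ref{forking}, $X$ is definable over $M$.
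\end{proof}

\section{From global types to types over small sets}\label{sec:sets}

In the next two statements, $\ind$ is any one of $\ind^f_B$, $\ind^u_M$, $\ind^d_M$.

\begin{Theorem}\label{dichotomy}
If $\abar\ind C$ and $c$ is a singleton, then $\abar c\ind C$ or $\abar\ind Cc$.
\end{Theorem}

\begin{proof}
We may assume that $C$ contains the base. Extend $\tp(\abar/C)$ to a global type $p$ with the property defining $\ind$, and fix a model $N\supseteq C$. Then $p$ is $N$-invariant. The set $p\cup\tp(\abar c/C)$ is consistent, because $\exists z\,\chi(\xbar,z)\in p$ for each $\chi\in\tp(\abar c/C)$. Extend it to a global type $P(\xbar,z)$.

If $P$ is tied, then it has the same property as $p$ by Proposition~\ref{forking} or \ref{inherit}, so $\abar c\ind C$. If not, let $(\abar',c')$ realize $P|N$. Then $\abar'$ realizes $p|Nc'$, so $\abar'\ind Cc'$. Since $\tp(\abar'c'/C)=\tp(\abar c/C)$, we get $\abar\ind Cc$.
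\end{proof}

\begin{Corollary}\label{trivial}
Let $\abar=(a_1,\dots,a_n)$ and $\dbar=(d_1,\dots,d_k)$.
\begin{enumerate}
\item $\abar\ind C$ if and only if $a_i\ind C$ for all $i$.
\item If $\abar\ind C$, and $d_i\ind C$ fails for all $i$, then $\abar\ind C\dbar$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Left to right is clear. For the converse, by induction it suffices to show that $\abar\ind C$ and $c\ind C$ imply $\abar c\ind C$. Theorem~\ref{dichotomy} gives either this or $\abar\ind Cc$, and in the latter case left transitivity applies.

(2) Suppose inductively that $\abar\ind C\dbar_{<i}$. We cannot have $\abar d_i\ind C\dbar_{<i}$, as this implies $d_i\ind C$. So $\abar\ind C\dbar_{\le i}$ by Theorem~\ref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
Clauses (1) and (2) are Corollary~\ref{trivial}(1) and Theorem~\ref{dichotomy} for $\ind^f_B$. For (3), if $a\ind^f_B c$, then $ab\ind^f_B c$ or $a\ind^f_B cb$, and hence $b\ind^f_B c$ or $a\ind^f_B b$.
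\end{proof}

\section{Decomposing types over a model}\label{sec:models}

It remains to see why definable types appear. Simon \cite{Si} proved the next lemma for all dp-minimal theories. In our setting it is a quick consequence of Theorem~\ref{dichotomy}.

\begin{Lemma}\label{onetype}
If a global $M$-invariant $1$-type $r(z)$ is not finitely satisfied in $M$, then it is $M$-definable.
\end{Lemma}

\begin{proof}
Choose $C\supseteq M$ containing a realization $c_0$ of $r|M$, and large enough that $r|C$ is not finitely satisfied in $M$. Fix a formula $\phi(z,\ybar)$.

Suppose $\bbar\ind^u_M C$, and let $c$ realize $r|C\bbar$. As $c\ind^u_M C$ fails, Theorem~\ref{dichotomy} gives $\bbar\ind^u_M Cc$. The formula $\phi(c,\ybar)\leftrightarrow\phi(c_0,\ybar)$ holds of every tuple from $M$, so it holds of $\bbar$. Thus, for such $\bbar$,
\[
\phi(z,\bbar)\in r\quad\Longleftrightarrow\quad\phi(c_0,\bbar).
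\]
Now $r$ is $M$-invariant, and every type over $M$ is realized by some $\bbar$ with $\bbar\ind^u_M C$. So the set $X=\{\tp(\bbar/M):\phi(z,\bbar)\in r\}$ is the image, under restriction to $M$, of the compact set
\[
\{q\in S_{\ybar}(C): q\text{ is finitely satisfied in $M$ and }\phi(c_0,\ybar)\in q\}.
\]
Hence $X$ is closed. The same argument for $\neg\phi$ shows that its complement is closed. So $X$ is given by a formula over $M$, which is a $\phi$-definition of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{models}]
$(1)\Rightarrow(2)$ is clear. For $(3)\Rightarrow(1)$, both types in (3) have $M$-invariant global extensions, so neither forks over $M$, and left transitivity applies.

Assume (2). For $i\in D$, $\tp(a_i/C)$ has an $M$-invariant global extension by Fact~\ref{nip}. This extension is not finitely satisfied in $M$, so $a_i\ind^d_M C$ by Lemma~\ref{onetype}. Corollary~\ref{trivial}(1), applied to $\ind^d_M$ and to $\ind^u_M$, gives $\abar_D\ind^d_M C$ and $\abar_{F^*}\ind^u_M C$. Finally, $\abar_{F^*}\ind^u_M C\abar_D$ by Corollary~\ref{trivial}(2).
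\end{proof}

The same tools give Theorem~3.12 of \cite{La}. For $M$-invariant global types $q$ and $r$, the product $q\otimes r$ is the $M$-invariant type such that, for all $C\supseteq M$, $(\abar,\bbar)$ realizes $(q\otimes r)|C$ exactly when $\bbar$ realizes $r|C$ and $\abar$ realizes $q|C\bbar$.

\begin{Theorem}\label{global}
Let $p(x_1,\dots,x_n)$ be a global $M$-invariant type. Put $i$ in $F$, $G$ or $D$ according as the restriction $p_i$ of $p$ to $x_i$ is only finitely satisfied in $M$, both finitely satisfied in $M$ and $M$-definable, or only $M$-definable. Then $F,G,D$ partition $[n]$, and the corresponding restrictions of $p$ satisfy:
\begin{enumerate}
\item $p_F$ is finitely satisfied in $M$, and is not $M$-definable unless $F=\emptyset$;
\item $p_G$ is generically stable over $M$, i.e., finitely satisfied in $M$ and $M$-definable;
\item $p_D$ is $M$-definable, and is not finitely satisfied in $M$ unless $D=\emptyset$;
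\item $p_F\cup p_G\cup p_D\vdash p$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have a partition by Lemma~\ref{onetype}. By Corollary~\ref{trivial}(1) and Fact~\ref{basic}(2), a global type is finitely satisfied in $M$, or $M$-definable, exactly when all of its coordinates are. This gives (1)--(3).

For (4), let $C$ be full for $M$ and so large that $p_i|C$ is not $M$-definable for $i\in F$ and is not finitely satisfied in $M$ for $i\in D$. Let $\fbar,\gbar,\dbar$ be any realizations of $p_F|C$, $p_G|C$, $p_D|C$. Corollary~\ref{trivial}, applied to $\ind^d_M$ and to $\ind^u_M$, gives
\[
\gbar\ind^d_M C\fbar\qquad\text{and}\qquad\gbar\fbar\ind^u_M C\dbar.
\]
By the first of these and the uniqueness of definable extensions, $\gbar\fbar$ realizes $p_G\otimes p_F$ over $C$. By the second and Fact~\ref{basic}(4), it does so over $C\dbar$. Hence $\gbar\fbar\dbar$ realizes $(p_G\otimes p_F)\otimes p_D$ over $C$. As $C$ can be arbitrarily large, $p_F\cup p_G\cup p_D$ has only one completion.
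\end{proof}

\section{An application to definable types}\label{sec:app}

Simon and Starchenko \cite{SS} obtained the following conclusion for a class of dp-minimal theories. The monadically NIP case, and its derivation from Theorem~\ref{models}, are from \cite{La}.

\begin{Corollary}
A formula $\phi(\xbar,\cbar)$ does not fork over $M$ if and only if it belongs to an $M$-definable global type.
\end{Corollary}

\begin{proof}
An $M$-definable global type does not fork over $M$. Conversely, let $\abar$ satisfy $\phi(\xbar,\cbar)$ with $\abar\ind^f_M\cbar$, and split it as in Theorem~\ref{models} with $C=M\cbar$. By finite satisfiability, $\phi(\mbar,\abar_D,\cbar)$ holds for some $\mbar$ from $M$. The type $\tp(\mbar\abar_D/M\cbar)$ is $M$-definable, and its $M$-definable global extension contains $\phi(\xbar,\cbar)$.
\end{proof}

\end{document}
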